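\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{\mathcal{D}}
\numberwithin{equation}{section}

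\title[The optimal $\L^p$-range for non-local operators]{The optimal $\L^p$-range for non-local operators: \\ Functional calculus, maximal regularity, and counterexamples for complex measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines on which $\L^p$-spaces elliptic integrodifferential operators of order $2\alpha$ with complex measurable kernels have maximal regularity. If $d>2\alpha$ and the kernel takes its values in a sector of half-angle $\omega$, we prove maximal regularity and a bounded $\H^\infty$-calculus for
\[
 \Big|\frac1p-\frac12\Big| \leq \frac{\alpha}{d}+\Big(\frac12-\frac{\alpha}{d}\Big)\cos\omega .
\]
For every other $p$ we construct a kernel in this class whose resolvents are all unbounded on $\L^p$. We also show that the best $\eps$ in Tolksdorf's range $|1/p-1/2|<\alpha/d+\eps$ is comparable to the ellipticity ratio. A related example proves that the known range for $p$-elliptic operators of second order is optimal, which answers a question of Egert.
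\end{abstract}
\maketitle

\section{Introduction}

\noindent Elliptic operators with real measurable coefficients generate analytic semigroups on $\L^p(\IR^d)$ for all $1<p<\infty$. Complex coefficients change this picture. For $L=-\nabla\cdot\mu\nabla$ and $d\geq3$ the semigroup always extends to $\L^p$ if $|1/p-1/2|\leq1/d$, see~\cite{Auscher}. For any other $p$ this can fail~\cite{HMM}, because weak solutions can be unbounded~\cite{MNP,Frehse}. The gap between the real and the complex case is bridged by the notion of $q$-ellipticity, due to Cialdea and Maz'ya~\cite{CM}, Carbonaro and Dragi\v{c}evi\'c~\cite{CD}, and Dindo\v{s} and Pipher~\cite{DP}. Egert~\cite{Egert} and ter Elst, Haller-Dintelmann, Rehberg, and Tolksdorf~\cite{EHRT} showed that for a $q$-elliptic matrix, $q\geq2$, the semigroup extends up to $p=qd/(d-2)$. Whether this exponent is optimal is stated as an open question in~\cite[Sec.~1.1]{Egert}.

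We are concerned with the non-local counterpart of this theory. Let $\alpha\in(0,1)$ and let $A$ be the operator in $\L^2(\IR^d)$ associated with the form
\begin{align*}
 \fa(u,v):=\int_{\IR^d}\int_{\IR^d}\frac{k(x,y)}{|x-y|^{d+2\alpha}}\,(u(x)-u(y))\overline{(v(x)-v(y))}\;\d x\;\d y
\end{align*}
on $V:=\W^{\alpha,2}(\IR^d)$. The coefficient $k:\IR^d\times\IR^d\to\IC$ is measurable and, for some $0<\Lambda<1$,
\begin{align}\label{Eq: Ell}
 \Lambda\leq\Re k\leq|k|\leq\Lambda^{-1}\qquad\text{a.e.}
\end{align}
Write $\S_\theta:=\{z\in\IC\setminus\{0\}:|\arg z|<\theta\}$. We say that $A$ has \textit{maximal regularity on $\L^p$} if $(\e^{-tA})_{t\geq0}$ extends to a bounded analytic $\C_0$-semigroup on $\L^p$ and if, for all $1<r<\infty$ and $f\in\L^r(0,\infty;\L^p)$, the mild solution of $u'+Au=f$, $u(0)=0$, satisfies $u',Au\in\L^r(0,\infty;\L^p)$. Our point of departure is the following result~\cite[Thms.~1.3 and~1.4]{Tolksdorf}.

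\begin{theorem}[Tolksdorf]\label{Thm: Tolksdorf}
Assume~\eqref{Eq: Ell} and let $0<\theta<\pi-\arccos(\Lambda^2)$. There is $\eps>0$ such that, whenever $|1/p-1/2|<\alpha/d+\eps$, the family $\{\lambda(\lambda+A)^{-1}:\lambda\in\S_\theta\}$ is bounded on $\L^p(\IR^d)$ and $A$ has maximal regularity on $\L^p(\IR^d)$.
\end{theorem}

The number $\eps$ comes from a Gehring lemma and is not explicit. Moreover, the theorem leaves open whether any restriction on $p$ is needed, and we are not aware of an earlier counterexample. It turns out that the answer is governed by the aperture of the smallest sector containing the values of $k$. We therefore assume that
\begin{align}\label{Eq: Sector}
 |\arg k-\omega_0|\leq\omega\quad\text{a.e.},\qquad\text{where }\omega>0\text{ and }\omega_1:=|\omega_0|+\omega<\frac\pi2 .
\end{align}
This is no restriction, since~\eqref{Eq: Ell} implies~\eqref{Eq: Sector} with $\omega_0=0$ and $\cos\omega=\Lambda^2$.

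\begin{theorem}\label{Thm: Main}
Let $d\geq1$, $\alpha\in(0,1)$, and let $k$ satisfy~\eqref{Eq: Ell} and~\eqref{Eq: Sector}. There is $\eps>0$, depending only on $d$, $\alpha$, $\Lambda$, and $\omega$, such that the following holds for all $p\in(1,\infty)$ with
\begin{align}\label{Eq: Range}
 \Big|\frac1p-\frac12\Big|<\frac\alpha d+\Big(\frac12-\frac\alpha d\Big)\cos\omega+\eps .
\end{align}
\begin{enumerate}
\item[(a)] If $\omega_1<\vartheta<\pi$, then $\|\varphi(A)f\|_{\L^p}\leq C\|\varphi\|_\infty\|f\|_{\L^p}$ for all $\varphi\in\H^\infty(\S_\vartheta)$ and $f\in\L^2\cap\L^p$.
\item[(b)] If $0<\theta<\pi-\omega_1$, then $\|\lambda(\lambda+A)^{-1}f\|_{\L^p}\leq C\|f\|_{\L^p}$ for all $\lambda\in\S_\theta$ and $f\in\L^2\cap\L^p$.
\item[(c)] The operator $A$ has maximal regularity on $\L^p(\IR^d)$.
\end{enumerate}
\end{theorem}

If $d\leq2\alpha$, then~\eqref{Eq: Range} holds for all $p\in(1,\infty)$. In all remaining cases the range is optimal.

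\begin{theorem}\label{Thm: Sharp}
Let $d>2\alpha$, let $\omega_0$ and $\omega$ be as in~\eqref{Eq: Sector}, and let $p\in(1,\infty)$ satisfy
\begin{align*}
 \Big|\frac1p-\frac12\Big|>\frac\alpha d+\Big(\frac12-\frac\alpha d\Big)\cos\omega .
\end{align*}
There is a coefficient $k$, subject to~\eqref{Eq: Sector} and to~\eqref{Eq: Ell} for some $\Lambda$, such that none of the operators $(\lambda+A)^{-1}$, $\lambda\in\rho(-A)$, and $\e^{-tA}$, $t>0$, is bounded on $\L^p(\IR^d)$.
\end{theorem}

Thus, for $d>2\alpha$, all elliptic operators with the sector condition~\eqref{Eq: Sector} have maximal regularity on $\L^p$ \textit{if and only if}
\begin{align*}
 p_\omega'\leq p\leq p_\omega,\qquad\text{where}\qquad p_\omega:=\frac{d}{(d-2\alpha)\sin^2(\omega/2)} .
\end{align*}
The coefficient in Theorem~\ref{Thm: Sharp} takes at most three values and depends only on $|x|/|y|$. It exists also for $d=2$ and, if $\alpha<1/2$, for $d=1$.

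We next return to the class defined by~\eqref{Eq: Ell} alone. For $d>2\alpha$ let $\eps_*(\Lambda)$ be the supremum of all $\eps\leq1/2-\alpha/d$ such that every operator subject to~\eqref{Eq: Ell} has maximal regularity on $\L^p$ whenever $|1/p-1/2|<\alpha/d+\eps$.

\begin{theorem}\label{Thm: Lambda}
Let $d>2\alpha$. There is $C>0$, depending only on $d$ and $\alpha$, such that
\begin{align*}
 \Big(\frac12-\frac\alpha d\Big)\Lambda^2<\eps_*(\Lambda)\leq C\Lambda^2\qquad(0<\Lambda<1).
\end{align*}
\end{theorem}

This gives the order of $\eps_*(\Lambda)$. We do not determine its exact value.

Our last result answers the question of Egert mentioned above. Recall that a bounded measurable matrix $\mu$ is \textit{$q$-elliptic} if $\Re\langle\mu(x)\xi,\xi+(1-2/q)\overline\xi\rangle\geq c|\xi|^2$ for some $c>0$, almost all $x$, and all $\xi\in\IC^d$.

\begin{theorem}\label{Thm: Local}
Let $d\geq3$, $2\leq q<\infty$, and $qd/(d-2)<p<\infty$. There is a strongly elliptic and $q$-elliptic matrix $\mu\in\L^\infty(\IR^d;\IC^{d\times d})$ such that, for $L=-\nabla\cdot\mu\nabla$, none of the operators $\e^{-tL}$, $t>0$, is bounded on $\L^p(\IR^d)$ or on $\L^{p'}(\IR^d)$.
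\end{theorem}

Let us comment on the proofs. Theorem~\ref{Thm: Main} starts from a Moser iteration with the test function $|u|^{q-2}u$, as in~\cite{DP,EHRT}, combined with the non-local Caccioppoli technique of~\cite{KMS,Tolksdorf}. This works below a critical exponent $q_\omega$, at which the coercivity degenerates. Our observation is that pairs $(x,y)$ at which $|u|$ jumps by a fixed factor remain coercive at $q_\omega$, and that these pairs suffice for a Sobolev inequality. This yields the endpoint $p_\omega$. The counterexamples are the radial functions $|x|^{-\gamma+\ii\tau}$. For large $\tau$ a non-local operator connects points at which the increments of the modulus and of the phase are in an essentially arbitrary ratio, so that the extremal ratio can be selected. Dilation invariant \textit{real} kernels were used by Balci, Diening, Kassmann, and Lee~\cite{BDKL} for non-local versions of Meyers' example.

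The article is arranged as follows. Section~\ref{Sec: Cacc} contains the Caccioppoli inequalities, from which we derive weak reverse H\"older estimates in Section~\ref{Sec: RH}. Theorem~\ref{Thm: Main} is proven in Section~\ref{Sec: Main}. The examples are constructed in Section~\ref{Sec: Examples}.

\section{Caccioppoli inequalities up to the critical exponent}\label{Sec: Cacc}

\noindent Replacing $k$ by $(k(x,y)+k(y,x))/2$ changes neither $\fa$ nor the validity of the convex conditions~\eqref{Eq: Ell} and~\eqref{Eq: Sector}. Hence we always take $k$ symmetric. We abbreviate $B_R:=B(0,R)$,
\begin{align*}
 Du:=u(x)-u(y),\qquad \d m:=\frac{\d x\;\d y}{|x-y|^{d+2\alpha}},\qquad \Tail_B(u):=r^{2\alpha}\int_{\IR^d}\frac{|u(y)|\;\d y}{(r+|y-x_0|)^{d+2\alpha}}
\end{align*}
for $B=B(x_0,r)$, and $\Tail:=\Tail_{B_1}$. In this section and the next we assume that
\begin{align}\label{Eq: Rotated}
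 \Lambda\leq|k|\leq\Lambda^{-1},\qquad|\arg k|\leq\omega<\frac\pi2,
\end{align}
and that $u\in V$ and $g\in\L^2(\IR^d)$ satisfy
\begin{align}\label{Eq: Equation}
 \fa(u,v)=\langle g,v\rangle_{\L^2}\qquad(v\in V).
\end{align}
Constants depend only on $d$, $\alpha$, $\Lambda$, $\omega$, and the exponents involved. The function $u(x_0+r\,\cdot)$ solves an equation of the same type with right-hand side $r^{2\alpha}g(x_0+r\,\cdot)$. Thus, estimates on $B_1$ transfer to all balls by scaling. Put
\begin{align*}
 q_\omega:=\frac{2}{1-\cos\omega}>2,\qquad\delta:=\frac{\cos\omega}{6},\qquad F_n(z):=\min\{|z|,n\}^{q-2}z\quad(z\in\IC,\ n\in\IN).
\end{align*}
The first part of the next lemma is a truncated version of a well-known two-point inequality, see Liskevich and Perelmuter~\cite{LP}.

\begin{lemma}\label{Lem: Two point}
Let $2\leq q\leq q_\omega$, $z,w\in\IC$, and $\zeta\in\IC$ with $|\zeta|=1$ and $|\arg\zeta|\leq\omega$. Then $H:=\Re\big(\zeta(z-w)\overline{(F_n(z)-F_n(w))}\big)$ satisfies
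\begin{enumerate}
\item[(i)] $H\geq2^{-q}(1-q/q_\omega)\,|z-w|^2\min\{\max\{|z|,|w|\},n\}^{q-2}\geq0$,
\item[(ii)] $H\geq\frac12\cos(\omega)\,|z|\,|F_n(z)|$ if $|w|\leq\delta|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h:=z-w\neq0$ and $z_t:=w+th$. If $0<|z_t|<n$, then
\begin{align*}
 \frac{\d}{\d t}F_n(z_t)=|z_t|^{q-2}\Big(\frac q2h+\frac{q-2}{2}\frac{z_t^2}{|z_t|^2}\overline h\Big),
\end{align*}
and if $|z_t|>n$ the derivative is $n^{q-2}h$. Since $\frac q2\cos\omega-\frac{q-2}2=1-q/q_\omega\leq\cos\omega$, we obtain
\begin{align*}
 H\geq(1-q/q_\omega)|h|^2\int_0^1\min\{|z_t|,n\}^{q-2}\;\d t .
\end{align*}
On one quarter of the segment we have $|z_t|\geq\max\{|z|,|w|\}/2$. This proves~(i).

In the situation of~(ii) we have $|F_n(w)|\leq\delta|F_n(z)|$. Since $z\overline{F_n(z)}=|z||F_n(z)|$, expanding the product gives $H\geq(\cos\omega-3\delta)|z||F_n(z)|$.
\end{proof}

\begin{proposition}\label{Prop: Cacc}
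Let $2\leq q\leq q_\omega$ and $q\leq s<\infty$, where $s>q$ if $q=q_\omega$. Then
\begin{align*}
 \iint_{\{x,y\in B_1:\,|u(y)|\leq\delta|u(x)|\}}|u(x)|^q\;\d m\leq CN^q,\qquad N:=\|u\|_{\L^s(B_9)}+\|g\|_{\L^s(B_9)}+\Tail(u).
\end{align*}
\end{proposition}

\begin{proof}
We may assume $N<\infty$. Let $\eta(x):=\min\{1,(2-|x|)_+\}$ and $G:=F_n(u)$. As $F_n$ is Lipschitz and $F_n(0)=0$, we have $\eta^2G\in V$. On $Q:=B_3\times B_3$ define
\begin{gather*}
 H_n:=\Re(k\,Du\,\overline{DG})\geq0,\qquad\tilde\eta:=\max\{\eta(x),\eta(y)\},\\
 U:=\max\{|u(x)|,|u(y)|\},\qquad U_n:=\min\{U,n\}.
\end{gather*}
If $\eta(x)\geq\eta(y)$, then $D(\eta^2G)=\tilde\eta^2DG+G(y)D(\eta^2)$, and $|D(\eta^2)|\leq2\tilde\eta|x-y|$. By symmetry, we have on all of $Q$
\begin{align*}
 \Re\big(k\,Du\,\overline{D(\eta^2G)}\big)\geq\tilde\eta^2H_n-2\Lambda^{-1}|Du|\,U\,U_n^{q-2}\,\tilde\eta\,|x-y| .
\end{align*}
Outside of $Q$ the left-hand side vanishes unless one variable, say $x$, lies in $B_2$ and the other one outside of $B_3$. In this case $|x-y|\geq(1+|y|)/4$, and the left-hand side is at least $-\Lambda^{-1}|u(y)||G(x)|$ because $\Re(ku(x)\overline{G(x)})\geq0$. Testing~\eqref{Eq: Equation} with $\eta^2G$ therefore yields
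\begin{align}\label{Eq: Basic}
\begin{aligned}
 \iint_Q\tilde\eta^2H_n\;\d m&\leq\Re\langle g,\eta^2G\rangle+C\iint_Q|Du|\,U\,U_n^{q-2}\,\tilde\eta\,|x-y|\;\d m\\
 &\qquad+C\Tail(u)\|u\|_{\L^q(B_3)}^{q-1}.
\end{aligned}
\end{align}
Note also that $\alpha<1$ implies
\begin{align}\label{Eq: Lower order}
 \iint_QU^t|x-y|^2\;\d m\leq C\|u\|_{\L^t(B_3)}^t\qquad(t\geq1).
\end{align}

\textit{The case $q<q_\omega$.} Use Lemma~\ref{Lem: Two point}~(i) on the left-hand side of~\eqref{Eq: Basic}, and Young's inequality and~\eqref{Eq: Lower order} on the right-hand side. The term to be absorbed is finite since $U_n\leq n$ and $u\in V$. We get
\begin{align}\label{Eq: Subcritical n}
 c\iint_Q\tilde\eta^2|Du|^2U_n^{q-2}\;\d m\leq\Re\langle g,\eta^2G\rangle+C\big(\|u\|_{\L^q(B_3)}+\Tail(u)\big)^q .
\end{align}
H\"older's inequality and the limit $n\to\infty$ give
\begin{align}\label{Eq: Subcritical}
 \iint_{B_1\times B_1}|Du|^2U^{q-2}\;\d m\leq C\big(\|u\|_{\L^q(B_3)}+\|g\|_{\L^q(B_3)}+\Tail(u)\big)^q .
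\end{align}
This implies the assertion, since $|Du|\geq(1-\delta)|u(x)|$ whenever $|u(y)|\leq\delta|u(x)|$.

\textit{The case $q=q_\omega$.} Now absorption is impossible. Let $q_1:=\max\{2,2q-s\}$, so that $2\leq q_1<q_\omega$ and $2q-q_1\leq s$. Apply~\eqref{Eq: Subcritical} with exponent $q_1$, rescaled to $B_3$. Together with the Cauchy--Schwarz inequality and~\eqref{Eq: Lower order} it shows that
\begin{align*}
 \iint_Q|Du|\,U^{q-1}|x-y|\;\d m\leq\bigg(\iint_Q|Du|^2U^{q_1-2}\;\d m\bigg)^{\frac12}\bigg(\iint_QU^{2q-q_1}|x-y|^2\;\d m\bigg)^{\frac12}\leq CN^q .
\end{align*}
Hence the right-hand side of~\eqref{Eq: Basic} is at most $CN^q$, uniformly in $n$. We conclude by $H_n\geq0$, Lemma~\ref{Lem: Two point}~(ii), and monotone convergence.
\end{proof}

\section{From large jumps to weak reverse H\"older estimates}\label{Sec: RH}

\noindent Let $\chi:=d/(d-2\alpha)$ if $d>2\alpha$, and let $\chi\in(1,\infty)$ be arbitrary if $d\leq2\alpha$. In both cases $1-1/\chi\leq2\alpha/d$. The proof of the following Sobolev inequality uses the estimate for sets of Savin and Valdinoci~\cite{SV}. First-order inequalities that see only large jumps are due to Nguyen~\cite{Nguyen}.

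\begin{lemma}\label{Lem: Sobolev}
Let $q\geq2$ and $0\leq v\in\L^q(B_1)$. Then
\begin{align*}
 \|v\|_{\L^{q\chi}(B_1)}^q\leq C\big(E(v)+\|v\|_{\L^q(B_1)}^q\big),\qquad E(v):=\iint_{\{x,y\in B_1:\,v(y)\leq\delta v(x)\}}v(x)^q\;\d m .
\end{align*}
\end{lemma}

\begin{proof}
Since $E(\min\{v,n\})\leq E(v)$, we may assume that $v$ is bounded and non-zero. Put $p:=q\chi$ and $t_0:=\delta^{-1}(2/|B_1|)^{1/q}\|v\|_{\L^q}$. Let $x\in B_1$ with $v(x)>t_0$. By Chebyshev's inequality, the set $S:=\{y\in B_1:v(y)>\delta v(x)\}$ has measure at most
\begin{align*}
 a:=\min\Big\{\frac{|B_1|}{2},\Big(\frac{\|v\|_{\L^p}}{\delta v(x)}\Big)^p\Big\}.
\end{align*}
Choose $\rho\leq2$ with $|B(x,\rho)\cap B_1|=2a$. Then $\rho^d\leq Ca$, and so
\begin{align*}
 \int_{B_1\setminus S}\frac{\d y}{|x-y|^{d+2\alpha}}\geq a\rho^{-d-2\alpha}\geq ca^{-\frac{2\alpha}d}\geq ca^{\frac1\chi-1}\geq c\Big(\frac{v(x)}{\|v\|_{\L^p}}\Big)^{p-q}.
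\end{align*}
Multiplying by $v(x)^q$ and integrating gives $\int_{\{v>t_0\}}v^p\leq CE(v)\|v\|_{\L^p}^{p-q}$. Moreover,
\begin{align*}
 \int_{\{v\leq t_0\}}v^p\;\d x\leq t_0^{p-q}\|v\|_{\L^q}^q\leq C\|v\|_{\L^q}^q\|v\|_{\L^p}^{p-q}.
\end{align*}
Add both estimates and divide by $\|v\|_{\L^p}^{p-q}$.
\end{proof}

Let $q$ and $s$ be as in Proposition~\ref{Prop: Cacc}. By that proposition, Lemma~\ref{Lem: Sobolev}, and scaling, we have for every ball $B$ of radius $r$
\begin{align}\label{Eq: RH}
 \bigg(\fint_B|u|^{q\chi}\bigg)^{\frac1{q\chi}}\leq C\bigg\{\bigg(\fint_{9B}|u|^s\bigg)^{\frac1s}+r^{2\alpha}\bigg(\fint_{9B}|g|^s\bigg)^{\frac1s}+\Tail_B(u)\bigg\}.
\end{align}
This estimate improves itself. Gehring lemmas with tails are proven in~\cite{KMS,ABES}. We give a direct argument for the version we need, using the localization by a power of the distance function from~\cite{Iwaniec}.

\begin{proposition}\label{Prop: Gehring}
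Let $p:=q_\omega\chi$. There are $p_1>p$ and $C>0$, depending only on $d$, $\alpha$, $\Lambda$, $\omega$, and $\chi$, such that
\begin{align*}
 \|u\|_{\L^{p_1}(B_1)}\leq C\big(\|u\|_{\L^p(B_2)}+\|g\|_{\L^p(B_2)}+\Tail(u)\big).
\end{align*}
\end{proposition}

\begin{proof}
We may assume that the bracket equals $1$. Fix $s\in(q_\omega,p)$, let $\M$ be the uncentered Hardy--Littlewood maximal operator, and put
\begin{align*}
 \psi(x):=(2-|x|)_+,\qquad v:=\psi^d|u|,\qquad\sigma:=\alpha/d,\qquad h:=\M(|g|^s\one_{B_2})^{(1-\sigma)/s}.
\end{align*}
Then $\|v\|_{\L^p}+\|h\|_{\L^{p/(1-\sigma)}}\leq C$. We claim that
\begin{align}\label{Eq: Maximal}
 \M(v^p)^{1/p}\leq C\big(\M(v^s)^{1/s}+h+1\big).
\end{align}
Let $x\in B=B(x_0,r)$ and $\rho:=\psi(x_0)$. If $\rho\leq18r$, then $\psi^{dp}\leq Cr^d$ on $B$, and hence $\fint_Bv^p\leq C$.

If $\rho>18r$, then $9B\subset B':=B(x_0,\rho/2)\subset B_2$ and $\psi$ is comparable to $\rho$ on $B'$. Multiply~\eqref{Eq: RH}, with $q=q_\omega$, by $\rho^d$. The first term on the right is at most $C\M(v^s)(x)^{1/s}$. For $X:=(\fint_{9B}|g|^s)^{1/s}$ we have $X\leq Cr^{-d/p}$, so that
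\begin{align*}
 r^{2\alpha}X\leq Cr^{2\alpha-\alpha/p}X^{1-\sigma}\leq Ch(x).
\end{align*}
The part of $\rho^d\Tail_B(u)$ that comes from $B'$ is at most $C\sum_{j\geq0}2^{-2\alpha j}\fint_{2^jB}v\leq C\M(v^s)(x)^{1/s}$. For $y\notin B'$ we have $1+|y|\leq C|y-x_0|/\rho$, so the remaining part is at most $C(r/\rho)^{2\alpha}\Tail(u)\leq C$. This proves~\eqref{Eq: Maximal}.

For $0\leq f\in\L^1(\IR^d)$ and $t>0$ one has, see~\cite[Ch.~I, Secs.~1 and~5.2]{Stein},
\begin{align*}
 \frac1t\int_{\{f>t\}}f\leq C|\{\M f>ct\}|\qquad\text{and}\qquad|\{\M f>t\}|\leq\frac Ct\int_{\{f>t/2\}}f .
\end{align*}
By~\eqref{Eq: Maximal} there are thus constants $t_0\geq1$ and $c\in(0,1)$ such that
\begin{align*}
 t^{-p}\int_{\{v>t\}}v^p\leq Ct^{-s}\int_{\{v>ct\}}v^s+C|\{h>ct\}|\qquad(t\geq t_0).
\end{align*}
Let $0<\eps\leq1$ with $p+\eps\leq p/(1-\sigma)$. Multiply by $\eps t^{p+\eps-1}$ and integrate over $(t_0,n)$. With $v_n:=\min\{v,n\}$, Fubini's theorem gives
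\begin{align*}
 \int v^pv_n^\eps\leq t_0^\eps\int v^p+C\eps\int v^sv_n^{p-s+\eps}+C\int h^{\frac p{1-\sigma}}\leq C\eps\int v^pv_n^\eps+C,
\end{align*}
where $C$ is independent of $\eps$ and $n$. Choose $\eps$ so small that $C\eps\leq1/2$, absorb, and let $n\to\infty$. Since $v\geq|u|$ on $B_1$, the assertion follows with $p_1:=p+\eps$.
\end{proof}

\section{Proof of Theorem~\ref{Thm: Main}}\label{Sec: Main}

\noindent Let $k$ satisfy~\eqref{Eq: Ell} and~\eqref{Eq: Sector}. Then $\e^{-\ii\omega_0}k$ satisfies~\eqref{Eq: Rotated}, and we let $p_1$ be the exponent of Proposition~\ref{Prop: Gehring}. The form $\fa$ is closed, its numerical range lies in $\overline{\S_{\omega_1}}$, and $A$ is injective. Hence $A$ has a bounded $\H^\infty(\S_\vartheta)$-calculus on $\L^2$ for every $\vartheta>\omega_1$, see~\cite[Ch.~7]{Haase}. For a ball $B$ put
\begin{align*}
 \cN_B(f):=\sup_{j\in\IN_0}2^{-\alpha j}\bigg(\fint_{2^jB}|f|^2\bigg)^{\frac12}.
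\end{align*}
Directly from the definition,
\begin{align}\label{Eq: N}
 \Tail_B(f)\leq C\cN_B(f),\qquad2^{-jd/2}\cN_B(f)\leq\cN_{2^jB}(f)\leq2^{\alpha j}\cN_B(f).
\end{align}
We first extract off-diagonal decay from the Caccioppoli inequality. This idea was used for generalized Stokes operators in~\cite{Tolksdorf2}, and for operators built from the fractional gradient in~\cite{Haardt}.

\begin{lemma}\label{Lem: Off-diagonal}
Let $0<\theta<\pi-\omega_1$, $\lambda\in\S_\theta$, $f\in\L^2(\IR^d)$, and $u:=(\lambda+A)^{-1}f$. Let $B$ be a ball of radius $r$, and put $\tau:=|\lambda|r^{2\alpha}$ and $\ell:=(d+2\alpha)/(4\alpha)$. Then
\begin{align*}
 \cN_B(\lambda u)\leq C\max\{1,\tau^{-\ell}\}\,\cN_B(f).
\end{align*}
If $\tau\geq1$ and $f=0$ on $2B$, then also $(\fint_B|\lambda u|^2)^{1/2}\leq C\tau^{-1/2}\cN_B(f)$.
\end{lemma}

\begin{proof}
Let $\omega':=(\max\{\theta,\omega_1\}+\omega_1)/2<\pi/2$. There is a unimodular number $\zeta$ such that $\zeta\lambda$ and almost all values of $\zeta k$ lie in $\overline{\S_{\omega'}}$. Suppose first that $B=B_1$. Apply~\eqref{Eq: Subcritical n} with $q=2$, the coefficient $\zeta k$, the angle $\omega'$, and $g=\zeta(f-\lambda u)$. Dropping the left-hand side gives
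\begin{align*}
 \cos(\omega')|\lambda|\,\|\eta u\|_{\L^2}^2\leq\|\eta f\|_{\L^2}\|\eta u\|_{\L^2}+C\cN_B(u)^2 .
\end{align*}
By Young's inequality and scaling, we obtain for every ball $B$
\begin{align}\label{Eq: L2 step}
 \bigg(\fint_B|\lambda u|^2\bigg)^{\frac12}\leq C\bigg(\fint_{2B}|f|^2\bigg)^{\frac12}+C\tau^{-\frac12}\cN_B(\lambda u).
\end{align}
Apply this to $2^jB$, multiply by $2^{-\alpha j}$, and take the supremum over $j$. By~\eqref{Eq: N},
\begin{align*}
 \cN_B(\lambda u)\leq C\cN_B(f)+C\tau^{-\frac12}\cN_B(\lambda u).
\end{align*}
The last term is finite, and it can be absorbed if $\tau$ is at least some constant $\tau_0\geq1$.

If $\tau<\tau_0$, take the least $j$ with $2^{2\alpha j}\tau\geq\tau_0$ and use the result for $2^jB$. By~\eqref{Eq: N} this costs a factor $2^{j(d/2+\alpha)}\leq C\tau^{-\ell}$. The second assertion follows from the first one and~\eqref{Eq: L2 step}.
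\end{proof}

\begin{lemma}\label{Lem: Smoothing}
There is $N_0\in\IN$ such that, for all $j\geq N_0$, all balls $B$ of radius $r$, and all $f\in\L^2(\IR^d)$,
\begin{align*}
 \bigg(\fint_B|(1+r^{2\alpha}A)^{-j}f|^{p_1}\bigg)^{\frac1{p_1}}\leq C_j\,\cN_B(f).
\end{align*}
\end{lemma}

\begin{proof}
By scaling we may assume that $B=B_1$ and $\cN_B(f)=1$. Put $u_j:=(1+A)^{-j}f$. Lemma~\ref{Lem: Off-diagonal} gives $\cN_B(u_j)+\Tail(u_j)\leq C_j$. For $j\geq1$ the function $u_j$ solves~\eqref{Eq: Equation} with coefficient $\e^{-\ii\omega_0}k$ and $g=\e^{-\ii\omega_0}(u_{j-1}-u_j)$.

Call $s\geq2$ \textit{admissible} if there is $j_0$ such that $\|u_j\|_{\L^s(B_R)}\leq C_{j,R}$ for all $j\geq j_0$ and $R\geq1$, where $j_0$ and $C_{j,R}$ do not depend on $f$ or on the particular $k$. The admissible exponents form an interval containing $2$. If $q<q_\omega$ is admissible, then so is $q\chi$, by~\eqref{Eq: RH} with $s=q$. Hence all $s\in[2,q_\omega\chi)$ are admissible. Now~\eqref{Eq: RH} with $q=q_\omega<s<q_\omega\chi$ shows that $q_\omega\chi$ is admissible. Proposition~\ref{Prop: Gehring} finishes the proof.
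\end{proof}

We use the following special case of an extrapolation theorem of Auscher and Martell~\cite[Thm.~2.2]{AM}, which goes back to~\cite{ACDH}. There, the right-hand sides are allowed to be sums $\sum_{j\geq1}a_j(\fint_{2^{j+1}B}|\cdot|^2)^{1/2}$ with $(a_j)$ summable, and $\cN_B$ is dominated by such a sum.

\begin{theorem}[Auscher--Martell]\label{Thm: AM}
Let $T$ and $P_r$, $r>0$, be bounded linear operators on $\L^2(\IR^d)$. Suppose that for all $f\in\L^2(\IR^d)$ and all balls $B$ of radius $r$
\begin{align*}
 \bigg(\fint_B|T(\Id-P_r)f|^2\bigg)^{\frac12}\leq C_0\,\cN_B(f),\qquad\bigg(\fint_B|TP_rf|^{p_1}\bigg)^{\frac1{p_1}}\leq C_0\,\cN_B(Tf).
\end{align*}
Then $\|Tf\|_{\L^p}\leq C\|f\|_{\L^p}$ for all $2<p<p_1$ and $f\in\L^2\cap\L^p$. The constant depends only on $d$, $\alpha$, $p$, $p_1$, $C_0$, and a bound for the $\L^2$-norm of $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
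For~(a) we follow the scheme of~\cite{BK,Auscher}, with resolvents in place of the semigroup. By the convergence lemma~\cite[Prop.~5.1.4]{Haase} and Fatou's lemma, we may assume that $\varphi$ decays polynomially at $0$ and $\infty$. Normalize $\|\varphi\|_\infty=1$, fix an integer $M>\ell$, and let
\begin{align*}
 T:=\varphi(A),\qquad P_r:=\Id-\big(\Id-(1+r^{2\alpha}A)^{-N_0}\big)^M .
\end{align*}
The operator $P_r$ commutes with $T$ and is a linear combination of the operators $(1+r^{2\alpha}A)^{-jN_0}$, $1\leq j\leq M$. Thus Lemma~\ref{Lem: Smoothing} gives the second hypothesis of Theorem~\ref{Thm: AM}.

For the first one, note that $T(\Id-P_r)=\psi(A)$, where $|\psi(z)|\leq C\min\{1,|r^{2\alpha}z|^M\}$ on $\S_\vartheta$. Split $f=f_1+f_2$ with $f_1:=f\one_{2B}$. The term $\psi(A)f_1$ is controlled by the calculus on $\L^2$. For $f_2$ choose $\vartheta'\in(\omega_1,\vartheta)$ and write
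\begin{align*}
 \psi(A)f_2=\frac1{2\pi\ii}\int_{\partial\S_{\vartheta'}}\psi(z)(z-A)^{-1}f_2\;\d z .
\end{align*}
Lemma~\ref{Lem: Off-diagonal} with $\lambda=-z$ yields
\begin{align*}
 \bigg(\fint_B|\psi(A)f_2|^2\bigg)^{\frac12}\leq C\bigg(\int_0^1\tau^{M-\ell}\,\frac{\d\tau}\tau+\int_1^\infty\tau^{-\frac12}\,\frac{\d\tau}\tau\bigg)\cN_B(f)\leq C\cN_B(f).
\end{align*}
Hence~(a) holds for $2\leq p<p_1$. The adjoint $A^*$ has the coefficient $\overline k$, which satisfies~\eqref{Eq: Ell} and~\eqref{Eq: Sector} with $-\omega_0$ in place of $\omega_0$. By duality, (a) holds for $p_1'<p<p_1$. If $d>2\alpha$, then $q_\omega\chi=p_\omega$ and
\begin{align*}
 \frac12-\frac1{p_\omega}=\frac\alpha d+\Big(\frac12-\frac\alpha d\Big)\cos\omega,
\end{align*}
so this is the range~\eqref{Eq: Range} with $\eps:=1/p_\omega-1/p_1$. If $d\leq2\alpha$, then $\chi$ is arbitrarily large and we reach all $p\in(1,\infty)$.

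Statement~(b) is~(a) for $\varphi(z)=\lambda/(\lambda+z)$ and $\omega_1<\vartheta<\pi-\theta$.

For~(c) take $\vartheta<\pi/2$. By~(a), the semigroup extends to a bounded analytic semigroup on $\L^p$. We have $\e^{-tA}\to\Id$ as $t\downarrow0$ and $\lambda(\lambda+A)^{-1}\to0$ as $\lambda\downarrow0$, strongly on $\L^2$. Since the range~\eqref{Eq: Range} is open, interpolation gives the same limits on $\L^p$. So the semigroup is strongly continuous on $\L^p$, and its negative generator is injective and has a bounded $\H^\infty$-calculus of angle less than $\pi/2$. On $\L^p$ such an operator is $\mathcal R$-sectorial of angle less than $\pi/2$ by~\cite[Thm.~5.3]{KW}, and hence has maximal regularity by~\cite[Thm.~4.2]{Weis}.
\end{proof}

\section{Proofs of Theorems~\ref{Thm: Sharp}, \ref{Thm: Lambda}, and~\ref{Thm: Local}}\label{Sec: Examples}

\noindent We begin by explaining how a singular solution destroys $\L^p$-bounds. Arguments of this kind appear in~\cite{Davies,HMM}.

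\begin{lemma}\label{Lem: Singular}
Let $-A$ generate a contraction semigroup on $\L^2(\IR^d)$. Assume that
\begin{enumerate}
\item[(i)] $\dom(A)\subset\L^{r_0}(\IR^d)$ for some $r_0>2$,
\item[(ii)] $\int(Au)v\;\d x=\int u(Av)\;\d x$ for all $u,v\in\dom(A)$,
\item[(iii)] for some $a>0$ and all $\rho>0$, $u\in\dom(A)$, one has $A[u(\rho\,\cdot)]=\rho^a(Au)(\rho\,\cdot)$,
\item[(iv)] there are $p_0>2$ and $u\in\dom(A)\setminus\L^{p_0}$ with $Au\in\L^\infty$ and $u\in\L^r$ for $2\leq r<p_0$.
\end{enumerate}
If $p_0<p<\infty$, then none of the operators $(\lambda+A)^{-1}$, $\lambda\in\rho(-A)$, and $\e^{-tA}$, $t>0$, is bounded on $\L^p$ or on $\L^{p'}$.
\end{lemma}

\begin{proof}
Suppose that $R:=(\lambda+A)^{-1}$ is bounded on $\L^p$. By~(i) it is also bounded from $\L^2$ to $\L^{r_0}$, and $r_0<p_0<p$ by~(i) and~(iv). The Riesz--Thorin theorem shows that $R$ is bounded from $\L^r$ to $\L^{p_0}$ for some $r\in(2,p_0)$. Hence $u=R(\lambda u+Au)\in\L^{p_0}$, a contradiction. By~(ii), $R$ is its own transpose, so it is unbounded on $\L^{p'}$ as well.

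By~(iii), the norm of $\e^{-tA}$ on $\L^p$, or on $\L^{p'}$, does not depend on $t>0$. If it were finite, then $(1+A)^{-1}=\int_0^\infty\e^{-t}\e^{-tA}\,\d t$ would be bounded on that space.
\end{proof}

Let $d>2\alpha$ and $b:=d/2-\alpha$. We consider coefficients of the form
\begin{align}\label{Eq: Radial}
 k(x,y)=\kappa\big(\big|\log|x|-\log|y|\big|\big),\qquad\kappa\in\L^\infty(0,\infty),\quad\inf\Re\kappa>0 .
\end{align}
The associated operators satisfy (i)--(iii) of Lemma~\ref{Lem: Singular}, the first by Sobolev's embedding. For $s>0$ and $\xi=\sigma+\ii\tau$ with $0<\sigma<b$ and $\tau\in\IR$, define
\begin{align*}
 J(s)&:=\int_{\mathbb S^{d-1}}(2\cosh s-2\theta_1)^{-\frac d2-\alpha}\;\d\theta,\\
 \Psi(s)&:=\cosh(bs)-\cosh(\xi s)=\cosh(bs)-\cosh(\sigma s)\cos(\tau s)-\ii\sinh(\sigma s)\sin(\tau s).
\end{align*}
For $d=1$, $\d\theta$ is the counting measure. As $2\cosh s-2\theta_1\geq s^2+|\theta-e_1|^2$ and $d/2+\alpha=b+2\alpha$,
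\begin{align}\label{Eq: J}
 0<J(s)\leq Cs^{-1-2\alpha}\quad(s\leq1),\qquad0<J(s)\leq C\e^{-(b+2\alpha)s}\quad(s\geq1).
\end{align}
In particular, $\Psi J$ is integrable on $(0,\infty)$. Note that $\Re\Psi>0$.

\begin{proposition}\label{Prop: Radial}
Let $k$ be given by~\eqref{Eq: Radial} and suppose that
\begin{align}\label{Eq: Symbol}
 \int_0^\infty\kappa(s)\Psi(s)J(s)\;\d s=0 .
\end{align}
Then there is a compactly supported $u\in\dom(A)$, smooth away from $0$, with $u(x)=|x|^{\xi-b}$ on $B_1$ and $Au\in\L^\infty$. Consequently, Lemma~\ref{Lem: Singular} applies with $p_0=d/(b-\sigma)$.
\end{proposition}

\begin{proof}
Let $\eta\in\C^\infty(\IR)$ with $0\leq\eta\leq1$, $\eta=1$ on $(-\infty,0]$, and $\eta=0$ on $[1,\infty)$. Put
\begin{align*}
 w(t):=\e^{\xi t}\eta(t),\qquad u(x):=|x|^{-b}w(\log|x|).
\end{align*}
By scaling, a smooth function $f$ with support in $B_\rho$, $\rho\leq4$, and $|f|+\rho|\nabla f|\leq1$ satisfies $\|f\|_V\leq C\rho^b$. This has two consequences. First, the piece of $u$ at $|x|\sim2^{-j}$ in a smooth dyadic partition has norm at most $C2^{-j\sigma}$, so $u\in V$. Second, $\C_c^\infty(\IR^d\setminus\{0\})$ is dense in $V$.

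Let $k_\eps$ be equal to $k$ where $|\log|x|-\log|y||>\eps$, and zero elsewhere. For $|x|=\e^t$ substitute $y=\e^{t+s}\theta$. Then $|x-y|^2=\e^{2t+s}(2\cosh s-2\theta\cdot x/|x|)$ and $\d y=\e^{d(t+s)}\,\d s\,\d\theta$. Therefore,
\begin{align*}
 \int_{\IR^d}k_\eps(x,y)\frac{u(x)-u(y)}{|x-y|^{d+2\alpha}}\;\d y=\e^{-(b+2\alpha)t}\int_{|s|>\eps}\kappa(|s|)J(|s|)\big(\e^{bs}w(t)-w(t+s)\big)\;\d s .
\end{align*}
Combine $s$ with $-s$. By~\eqref{Eq: J} and Taylor's formula, the last integral converges as $\eps\to0$, locally uniformly in $t$, to the locally bounded function
\begin{align*}
 \cL w(t):=\int_0^\infty\kappa(s)J(s)\big(2\cosh(bs)w(t)-w(t+s)-w(t-s)\big)\;\d s .
\end{align*}
For $v\in\C_c^\infty(\IR^d\setminus\{0\})$, dominated convergence and the symmetry of $k_\eps$ give
\begin{align}\label{Eq: Weak identity}
 \fa(u,v)=\lim_{\eps\to0}\iint k_\eps\,Du\,\overline{Dv}\;\d m=\int_{\IR^d}g\overline v\;\d x,\qquad g(x):=2|x|^{-b-2\alpha}\cL w(\log|x|).
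\end{align}

By~\eqref{Eq: Symbol} we have $\cL(\e^{\xi\,\cdot})=0$. Since $w-\e^{\xi\,\cdot}$ vanishes on $(-\infty,0]$, it follows for $t\leq-1$ that
\begin{align*}
 |\cL w(t)|=|\cL(w-\e^{\xi\,\cdot})(t)|\leq C\int_{|t|}^\infty\e^{-(b+2\alpha)s}\e^{\sigma(t+s)}\;\d s\leq C\e^{(b+2\alpha)t}.
\end{align*}
For $t\geq2$ only the term $w(t-s)$ with $s\geq t-1$ contributes, so $|\cL w(t)|\leq C\e^{-(b+2\alpha)t}$. Altogether $|g(x)|\leq C(1+|x|)^{-d-2\alpha}$. By density, \eqref{Eq: Weak identity} holds for all $v\in V$. Thus $u\in\dom(A)$ and $Au=g$.
\end{proof}

It remains to solve the single complex equation~\eqref{Eq: Symbol} for $\kappa$. We modify the constant function $1$ on two disjoint compact intervals $I_\pm\subset(0,\infty)$. With
\begin{align*}
 z_0:=\int_0^\infty\Psi J\;\d s,\qquad z_\pm:=\int_{I_\pm}\Psi J\;\d s,\qquad\kappa:=1+c_+\one_{I_+}+c_-\one_{I_-},
\end{align*}
equation~\eqref{Eq: Symbol} becomes
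\begin{align}\label{Eq: Linear}
 c_+z_++c_-z_-=-z_0 .
\end{align}

\begin{proof}[Proof of Theorem~\ref{Thm: Sharp}]
In view of Lemma~\ref{Lem: Singular} it suffices to treat $p>p_\omega$. Since $d/p_\omega=b(1-\cos\omega)$, we can choose $\sigma\in(b\cos\omega,b)$ with $d/(b-\sigma)<p$. Let $\rho:=\sqrt{b^2-\sigma^2}$. For small $h>0$ put
\begin{align*}
 \tau:=\frac{2\pi}h,\qquad s_\pm:=h\mp\frac{\rho h^2}{2\pi},\qquad\text{so that}\qquad\tau s_\pm=2\pi\mp\rho h .
\end{align*}
Taylor's formula gives
\begin{align*}
 \Psi(s_\pm)=\frac{h^2}2(b^2-\sigma^2+\rho^2)\pm\ii\sigma\rho h^2+O(h^3)=\rho h^2(\rho\pm\ii\sigma)+O(h^3).
\end{align*}
The number $\rho+\ii\sigma$ has argument $\arcsin(\sigma/b)\in(\pi/2-\omega,\pi/2)$. Fix $h$ small, and then take short disjoint intervals $I_\pm$ around $s_\pm$. In this way we achieve
\begin{align*}
 \frac\pi2-\omega<\pm\arg z_\pm<\frac\pi2 .
\end{align*}
The set $\{c_+z_++c_-z_-:c_\pm\in\overline{\S_\omega}\}$ is a convex cone. It contains $\ii$, $-\ii$, and the number $\e^{\ii\omega}z_+$, whose real part is negative. Hence it contains the left half-plane. As $\Re z_0>0$, equation~\eqref{Eq: Linear} has a solution with $c_\pm\in\overline{\S_\omega}$.

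The resulting $\kappa$ satisfies $\Re\kappa\geq1$ and $|\arg\kappa|\leq\omega$. The function $\e^{\ii\omega_0}\kappa$ also solves~\eqref{Eq: Symbol}. Its coefficient~\eqref{Eq: Radial} satisfies~\eqref{Eq: Sector}, and~\eqref{Eq: Ell} for small $\Lambda$. Proposition~\ref{Prop: Radial} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Lambda}]
The lower bound is Theorem~\ref{Thm: Main} with $\omega_0=0$ and $\cos\omega=\Lambda^2$.

For the upper bound take $\tau=1$, $I_+=[4,5]$, $I_-=[1,2]$, and $0<\sigma\leq b/2$. On $I_\pm$ the function $\mp\sin s$ has a positive lower bound. So, with constants depending only on $d$ and $\alpha$,
\begin{align*}
 \Re z_\pm\geq c,\qquad\pm\Im z_\pm\geq c\sigma,\qquad|z_0|+|z_+|+|z_-|\leq C .
\end{align*}
The determinant $\Re z_-\Im z_+-\Re z_+\Im z_-$ is thus at least $2c^2\sigma$. By Cramer's rule there are real numbers $t_\pm$ with $t_+z_++t_-z_-=\ii z_0$ and $|t_\pm|\leq C/\sigma$. Then $c_\pm:=\ii t_\pm$ solve~\eqref{Eq: Linear}, and $\Re\kappa=1$ and $|\kappa|\leq C_0/\sigma$ for some $C_0=C_0(d,\alpha)$.

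If $C_0\Lambda^2\leq b/2$, choose $\sigma:=C_0\Lambda^2$. The coefficient belonging to $\Lambda\kappa$ satisfies~\eqref{Eq: Ell}. By Proposition~\ref{Prop: Radial}, its semigroup is unbounded on $\L^p$ as soon as $1/2-1/p>(\alpha+\sigma)/d$. Hence $\eps_*(\Lambda)\leq C_0\Lambda^2/d$. If $C_0\Lambda^2>b/2$, then trivially $\eps_*(\Lambda)\leq b/d\leq2C_0\Lambda^2/d$.
\end{proof}

For second-order operators we let the phase vary in an angular direction. A spherical harmonic of degree one times a power of $|x|$ is the classical ansatz, see for example~\cite{Frehse}. The new ingredient is a matrix built from a rotation field, which realizes the extremal angle.

\begin{proof}[Proof of Theorem~\ref{Thm: Local}]
Put $\beta:=d-2$. Choose $\gamma$ with $d/p<\gamma<\beta/q$, and then $\omega\in(0,\pi/2)$ with
\begin{align*}
 1-\frac2q<\cos\omega<1-\frac{2\gamma}\beta .
\end{align*}
Define
\begin{align*}
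 a:=\sqrt{\gamma(\beta-\gamma)},\qquad c:=a\tan\omega,\qquad\nu:=\frac{c(\beta-2\gamma)-2a^2}{d-1}.
\end{align*}
Since $4a^2=\beta^2-(\beta-2\gamma)^2<(\beta-2\gamma)^2\tan^2\omega$, we have $\nu>0$. With $r:=|x|$ and the orthogonal vector fields $e:=x/r$ and $X:=(-x_2,x_1,0,\dots,0)/r$, let
\begin{align*}
 \mu:=e\otimes e+a^2X\otimes X+\nu(\Id-e\otimes e)-\ii c\,(e\otimes X+X\otimes e).
\end{align*}
This matrix is bounded, symmetric, homogeneous of degree zero, and smooth away from $0$.

We first verify the ellipticity. For real $\xi$ we have $\Re(\mu)\xi\cdot\xi\geq\min\{1,\nu\}|\xi|^2$ and
\begin{align*}
 |\Im(\mu)\xi\cdot\xi|=2c\,|e\cdot\xi|\,|X\cdot\xi|\leq\tan(\omega)\,\Re(\mu)\xi\cdot\xi .
\end{align*}
By simultaneous diagonalization, at each point $\mu=\sum_j(1+\ii t_j)v_j\otimes v_j$ with real vectors $v_j$ and real numbers $|t_j|\leq\tan\omega$. For $\xi\in\IC^d$ and $\xi_j:=v_j\cdot\xi$ it follows that
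\begin{align*}
 \Re\Big\langle\mu\xi,\xi+\Big(1-\frac2q\Big)\overline\xi\Big\rangle=\sum_j\Re\Big[(1+\ii t_j)\Big(|\xi_j|^2+\Big(1-\frac2q\Big)\xi_j^2\Big)\Big]\geq\Big(1-\frac{1-2/q}{\cos\omega}\Big)\sum_j|\xi_j|^2 .
\end{align*}
As $\sum_j|\xi_j|^2\geq\min\{1,\nu\}|\xi|^2$, the matrix is $q$-elliptic. The same calculation with $q=2$ gives strong ellipticity.

Now let $u:=(x_1+\ii x_2)r^{-\gamma-1}$. Then $e\cdot\nabla u=-\gamma u/r$ and $X\cdot\nabla u=\ii u/r$, so
\begin{align*}
 \mu\nabla u=(c-\gamma)\frac ur\,e+\ii(a^2+c\gamma)\frac ur\,X+\nu(\Id-e\otimes e)\nabla u .
\end{align*}
Away from $0$, the fields $ue/r$, $uX/r$, and $(\Id-e\otimes e)\nabla u$ have the divergences $(\beta-\gamma)u/r^2$, $\ii u/r^2$, and $-(d-1)u/r^2$, respectively. The last one holds because $(x_1+\ii x_2)/r$ is a spherical harmonic of degree one. Consequently,
\begin{align*}
 \nabla\cdot\mu\nabla u=\big(c(\beta-2\gamma)-2a^2-\nu(d-1)\big)\frac u{r^2}=0\qquad\text{in }\IR^d\setminus\{0\}.
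\end{align*}
Let $\eta\in\C_c^\infty(\IR^d)$ with $\eta=1$ near $0$. Since $\gamma<\beta/2$, we have $\eta u\in\W^{1,2}(\IR^d)$. As $\C_c^\infty(\IR^d\setminus\{0\})$ is dense in $\W^{1,2}(\IR^d)$, it follows that $\eta u\in\dom(L)$ and $L(\eta u)\in\C_c^\infty(\IR^d\setminus\{0\})$. Conditions (i)--(iii) of Lemma~\ref{Lem: Singular} hold for $L$ by Sobolev's embedding and by the symmetry and homogeneity of $\mu$. Condition~(iv) holds for $\eta u$ with $p_0=d/\gamma<p$.
\end{proof}

\end{document}
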